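# Defect Screening, Generic Scale Invariance, and the Attractor of the Complex Ginzburg–Landau Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** To decide whether topological charge can be a hydrodynamic variable for defect turbulence, we derive constraints on the defects directly from the two-dimensional anisotropic complex Ginzburg–Landau equation, for all values of its parameters. We prove a unique continuation theorem with a linear exponent on the attractor. It implies that the length of the defect arms in a large disc is at most a universal constant times the area. In every spatially homogeneous state, the mean excess charge in a disc of radius $L$ is then $o(L)$, whereas generic scale invariance predicts order $L$. If $\log|A|$ has a finite mean, the charge structure factor is integrable against $1/k^2$. This excludes an inverse-square tail in the defect–defect correlations, whatever its angular dependence.

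## 1 Introduction

A large system driven past an instability often settles into a state that is disordered in both space and time [1]. One would like to describe such a state through a few slow fields, and conserved densities are the natural candidates. In the defect turbulence of the complex Ginzburg–Landau equation, the topological charge is conserved. The theory of generic scale invariance [2] predicts that a conserved density in an anisotropic planar system has correlations decaying as the inverse square of the distance.

Roberts, Bodenschatz and Sethna [3] argued that defects cannot behave this way. They assumed that every defect has an arm of fixed width, so that the excess charge in a disc obeys $\delta\rho_L\le aL$. They deduced that a tail $f(\theta)/|\mathbf x|^\alpha$ with $\int f\,d\theta\ne0$ must have $\alpha>2$. Two gaps remain. The bound on $\delta\rho_L$ was not derived from the equation. Moreover, the tail predicted by generic scale invariance has $\int f\,d\theta=0$, so the argument does not apply to it.

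Screening of charge has since been derived for Gaussian fields [4,5] and, for this equation, within a Gaussian closure [6]. It is also understood that the curl or divergence of a homogeneous field with finite second moments is screened [7]. The difficulty for a deterministic equation is to prove any moment bound, because the phase can wind rapidly wherever the amplitude $A$ is small.

This is a question of unique continuation. Kukavica bounded the length of level sets in a fixed box, and the degree of vortices of the time-independent equation with real coefficients [8]. There are also estimates for linear parabolic equations and for the Ginzburg–Landau operator [9]. We know of none that gives a bound proportional to the area, uniformly in the size of the system. Treating the nonlinearity merely as a bounded complex potential meets an obstacle: such potentials allow decay like $\exp(-|\mathbf x|^{4/3})$ [10]. Even for real, time-independent potentials with decaying gradient, the recent parabolic result [11] has exponent $1+\epsilon$. We need the exponent 1, with no logarithmic loss. We will obtain it from the cubic form of the nonlinearity and use it to close both gaps.

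Section 2 fixes notation, and Section 3 develops three estimates. Section 4 proves the unique continuation theorem. In Section 5 we identify what is needed to exclude generic scale invariance, and in Section 6 we prove it. Section 7 discusses the scope of the results.

## 2 The Complex Ginzburg–Landau Equation

We write $\mathbf x=(x_1,x_2)$ and $X=(\mathbf x,t)$, and consider

$$\partial_tA=A-(1+ic)|A|^2A+\mathcal LA,\qquad \mathcal L=\sum_{j=1}^2(1+ib_j)\partial_j^2,\tag{1}$$

with arbitrary real $b_1,b_2,c$. We abbreviate this as $PA=F$, where $P=\partial_t-1-\mathcal L$ and $F=-(1+ic)|A|^2A$. Constants $C$ depend only on $b_1,b_2,c$. The symbol $\nabla$ is the spatial gradient. The closed disc of radius $R$ about $\mathbf x$ is $B(\mathbf x,R)$, and $B(R)=B(\mathbf 0,R)$.

Let $\mathcal A$ be the set of bounded solutions on $\mathbb R^2\times\mathbb R$. It contains the attractor of every periodic box. A *homogeneous state* $\langle\cdot\rangle$ is a probability measure on $\mathcal A\setminus\{0\}$ invariant under spatial translations. This covers the position-averaged steady states of all periodic boxes and their infinite-volume limits, once $A\equiv0$ is discarded.

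The phase gradient, the charge density and the excess charge are

$$\mathbf v=\operatorname{Im}\frac{\nabla A}{A},\qquad \rho=\frac{1}{2\pi}\operatorname{curl}\mathbf v,\qquad \delta\rho_L=\Big|\frac1{2\pi}\oint_{|\mathbf x|=L}\mathbf v\cdot d\mathbf l\Big|.$$

The curl is taken in the sense of distributions. An isolated zero of $A$ contributes a point charge equal to its winding number.

We need four standard facts (compare [12]), and indicate why they hold in the anisotropic case. The kernel of $e^{s\mathcal L}$ is bounded by $Cs^{-1}e^{-|\mathbf x|^2/Cs}$.

**(i)** *There is $M\ge1$ with $|A|\le M$ throughout $\mathcal A$.* Choose $q>2$ with $(q-2)|1+ib_j|\le\frac12$, and put $\omega=\exp(-\sqrt{1+|\mathbf x-\mathbf x_0|^2})$. Integration by parts gives

$$\frac d{dt}\int\omega|A|^q\le\int\omega\,(C|A|^q-q|A|^{q+2})\le C-\int\omega|A|^q .$$

Since $A$ is bounded in the past, $\int\omega|A|^q\le C$ for all $\mathbf x_0$ and $t$. If $m=\sup|A|\ge1$, Duhamel's formula over a time $s\le1$ gives $m\le Cs^{-1/q}+Csm^3$. Taking $s$ to be a small multiple of $m^{-2}$ bounds $m$.

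**(ii)** *Every $A\in\mathcal A$ extends holomorphically to a fixed tube $|\operatorname{Im}X|<\sigma$, where $|A|\le C$.* Indeed, the pair $(A,\bar A)$ evaluated at $(\mathbf x+s\mathbf u,t+\lambda s)$ solves a polynomial parabolic system in $(\mathbf x,s)$. Its Picard iteration converges in $L^\infty$ up to a fixed time, uniformly for complex $(\mathbf u,\lambda)$ near $(\mathbf 0,1)$.

It follows that $\mathcal A$ is compact under locally uniform convergence. A solution vanishing on a disc at one time vanishes on the plane at that time, hence at later times, hence identically. Also, the two-constants theorem gives a $\vartheta>0$ such that, for every unit vector $n\in\mathbb R^3$,

$$|A(X)|\le C\max_{1/2\le s\le1}|A(X+sn)|^{\vartheta}.\tag{2}$$

**(iii)** For $\mu\ge1$ and $t\ge s$, the kernel bound and Gronwall's inequality give

$$|A(\mathbf x,t)|\le Ce^{C\mu^2(t-s)}\sup_{\mathbf y}e^{-\mu|\mathbf x-\mathbf y|}|A(\mathbf y,s)|.\tag{3}$$

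**(iv)** On $Z_\eta=B(\mathbf x,\eta)\times[t-\eta^2,t]$ with $\eta\le1$, we have the usual interior parabolic estimates

$$|\nabla u(X)|\le \frac C\eta\sup_{Z_\eta}|u|+C\eta\sup_{Z_\eta}|(\partial_t-\mathcal L)u|,\qquad |A(X)|\le \frac{C}{\eta^{2}}\|A\|_{L^2(Z_\eta)}.\tag{4}$$

Here $u$ is any smooth function.

## 3 Analytical Methods

### 3.1 Functions Supported in a Slab

Our first estimate is a case of Hörmander's inequality [13]. Let $n=(\mathbf n,n_3)$ be a unit vector, let $N\ge1$, and let $p=Kn$ with $0\le K\le N$. Put $P_p=e^{p\cdot X}Pe^{-p\cdot X}$. If $w\in C_c^\infty(\mathbb R^3)$ is supported in $|n\cdot X|\le N$, then, in $L^2(\mathbb R^3)$,

$$N\|w\|+\|\nabla w\|\le CN^5\|P_pw\|.\tag{5}$$

To see this, set $s=n\cdot X$ and Fourier transform in the two orthogonal directions. For any complex $z$, integrating from the appropriate end of the slab gives $\|w\|\le2N\|(\partial_s-z)w\|$. The operator $P_p$ becomes a polynomial in $\partial_s$ of degree at most two, whose second-order coefficient has modulus at least $|\mathbf n|^2$. Factoring it gives

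$$|\mathbf n|^2\|w\|\le4N^2\|P_pw\|,\qquad \|[P_p,s]w\|\le4N\|P_pw\|,$$

where $[P_p,s]=n_3-2\sum_j(1+ib_j)n_j(\partial_j-p_j)$.

The real part of $(P_pw,w)$ gives $\|\nabla w\|\le\|P_pw\|+CN\|w\|$. If $N|\mathbf n|$ is smaller than a suitable constant, the commutator bound therefore yields $\|w\|\le CN\|P_pw\|$. Otherwise the first bound yields $\|w\|\le CN^4\|P_pw\|$. Either case implies (5).

### 3.2 Supporting Planes for the Depth

Define the *depth* $D(X)=\log(eM/|A(X)|)\ge1$, and let $\Phi(D)=D+\sqrt D$. The next statement is the key step. It says that $\Phi(D)$ has no steep supporting plane.

**Lemma.** *There is a constant $K_0$ with the following property. If $A\in\mathcal A$, $D_0=D(0)<\infty$, and*

$$\Phi(D(X))\ge\Phi(D_0)+p\cdot X-1\quad\text{for }|X|\le D_0^7,\tag{6}$$

*then $|p|\le K_0$.*

Write $p=Kn$ and assume $K\ge1$. Since $\Phi(D)\le2D$, (6) gives $D(sn)\ge K/4$ for $\frac12\le s\le1$. By (2), $K\le CD_0$. It therefore suffices to bound $D_0$, and we may suppose that $D_0$ is large.

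Put $\ell=p\cdot X$ and $\lambda=1/\Phi'(D_0)\le1$. The inverse of $\Phi$ has derivative at most 1. Within $D_0/4$ of $\Phi(D_0)$, its second derivative is at least $1/(CD_0^{3/2})$. Hence on the region $|\ell|\le D_0/4$, $|X|\le D_0^7$,

$$D\ge D_0+\lambda\ell+\frac{\ell^2}{CD_0^{3/2}}-1.$$

On this region the function $W=e^{\lambda\ell}A/|A(0)|$ consequently satisfies

$$|W|\le e\exp\Big(-\frac{\ell^2}{CD_0^{3/2}}\Big),\qquad |P_{\lambda p}W|\le C|A|^2|W|\le Ce^{-D_0}.\tag{7}$$

On a cylinder with $\eta=1/D_0$, $\ell$ varies by at most $C$. So (4) gives $|\nabla W|\le CD_0\sup_{Z_\eta}|W|$.

Take a cutoff $\zeta$ supported in $\{|\ell|\le D_0/5,\ |X|\le\frac23D_0^7\}$ and equal to 1 on $\{|\ell|\le D_0/8,\ |X|\le\frac12D_0^7\}$. Since $K\le CD_0$, its first two derivatives can be bounded by $C$. Set

$$\omega=\exp\big(-D_0^{-6}\sqrt{1+|X|^2}\big),\qquad w=\omega\zeta W,$$

and apply (5) with $N=CD_0$. Commuting $P_{\lambda p}$ with $\omega$ produces terms bounded by $CD_0^{-6}(|\nabla w|+D_0|w|)$, which the left side of (5) absorbs. Thus

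$$\|w\|\le CD_0^4\,\|\omega P_{\lambda p}(\zeta W)\|.$$

Wherever $\zeta$ is not locally constant, either $|\ell|\ge D_0/8$ or $\omega\le e^{-D_0/2}$. By (7) and the gradient bound, $\|w\|\le CD_0^Ce^{-\sqrt{D_0}/C}$. On the other hand $|W(0)|=1$, so (4) with $\eta=1/D_0$ gives $\|w\|\ge1/(CD_0^2)$. These two bounds force $D_0\le C$, which proves the Lemma.

### 3.3 A Gaussian Weight

The last estimate is a Carleman inequality of the type introduced by Poon. We derive it by the commutator method of Escauriaza, Kenig, Ponce and Vega [14]. Put

$$\kappa=1+\max_jb_j^2,\qquad \delta=\frac1{3\kappa},\qquad \gamma=2-\delta,\qquad \nu=1-\frac\delta2 .$$

Let $\tau>0$ be a constant minus $t$, and let $h$ be a positive multiple of $\tau^{-\nu}$. With a dot for $\partial_t$, we have $\ddot h=(\nu+1)\dot h/\tau$. Define

$$\psi=h-\frac{|\mathbf x|^2}{8\kappa\tau},\qquad W=e^\psi A .$$

In terms of $\xi_j=-i\partial_j$, $z_j=x_j/(4\kappa\tau)$ and $Y_j=\xi_jz_j+z_j\xi_j$, equation (1) reads $\dot W=QW+iJW+e^\psi F$. Here $Q=\dot h+1-E$, and

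$$E=\sum_j\big[\xi_j^2+b_jY_j+(2\kappa-1)z_j^2\big],\qquad J=\sum_j\big[b_j(z_j^2-\xi_j^2)+Y_j\big].$$

Both operators are symmetric. Completing the square gives $0\le E\le\delta^{-1}\sum_j(\xi_j^2+z_j^2)$. From $\dot z_j=z_j/\tau$ and $i[\xi_j,z_j]=1/(4\kappa\tau)$ we find

$$\tau\dot E=\sum_j\big[b_jY_j+2(2\kappa-1)z_j^2\big],\qquad i\tau[E,J]=\sum_j\Big[\frac{1+b_j^2}{\kappa}(\xi_j^2+z_j^2)+b_jY_j-2z_j^2\Big].$$

Adding these,

$$\tau(\dot E+i[E,J])=2E-\sum_j\Big(2-\frac{1+b_j^2}\kappa\Big)(\xi_j^2+z_j^2)\le\gamma E.$$

Now let $I=(QW,W)$, with norms in $L^2(\mathbb R^2)$. Then

$$\begin{aligned}\dot I&=\big((\dot Q+i[Q,J])W,W\big)+2\|QW\|^2+2\operatorname{Re}(e^\psi F,QW)\\&\ge\frac{\delta\dot h/2-\gamma}{\tau}\|W\|^2+\frac\gamma\tau I-\frac12\|e^\psi F\|^2.\end{aligned}$$

Suppose that $\dot h\ge6/\delta$ on $[t_0,t_1]$. Multiplying by $\tau^\gamma$ and integrating gives

$$\int_{t_0}^{t_1}\tau^{\gamma-1}\|W\|^2dt\le\int_{t_0}^{t_1}\tau^\gamma\|e^\psi F\|^2dt+\Big[\tau^\gamma(\dot h+1)\|W\|^2\Big]_{t_1}+\Big[\tau^\gamma(EW,W)\Big]_{t_0}.\tag{8}$$

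The inequality is unchanged by adding a constant to $\psi$.

## 4 Results for $A(\mathbf x,t)$

We can now show that a deep hole in the amplitude must also be wide and long-lived.

**Result 1.** *For each $\Gamma\ge1$ there is $\Lambda\ge1$, depending only on $\Gamma,b_1,b_2,c$, such that the following holds for all $A\in\mathcal A$ and $R\ge1$. If $|A(\cdot,0)|\le e^{-\Lambda R}$ on $B(R)$, then $|A(X)|\le e^{-\Gamma R}$ for $|X|\le\Gamma R$.*

In particular, there is a fixed exponential rate that the spatial decay of a nonzero solution can never exceed.

For $R$ in a bounded range the claim follows from the compactness and uniqueness in (ii). We may therefore take $R$ large after all other constants have been chosen. By (3) with $\mu=1$, it suffices to show that $|A(\cdot,-\Gamma R)|\le e^{-\Gamma'R}$ on $B(\Gamma'R)$, for a sufficiently large $\Gamma'=\Gamma'(\Gamma)$. Suppose that this fails at a point $X_1$.

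We use the weight of Section 3.3 with

$$\tau=\epsilon R-t,\qquad h=HR\,(\tau/R)^{-\nu},\qquad 0<\epsilon<1,$$

on the slab $-TR\le t\le\sqrt R$. Let $X_*$ be a point of the slab where

$$\Psi=\psi-\tfrac32\Phi(D)$$

takes its maximum $\Psi_*$. Such a point exists because $\psi\to-\infty$ as $|\mathbf x|\to\infty$. We will locate $X_*$, show that its depth is $O(\log R)$, and then contradict the Lemma.

First choose $T$ so that $(T-1)^{-\nu}\le\frac14(2\Gamma)^{-\nu}$. Since $\Psi(X_1)\ge[H(2\Gamma)^{-\nu}-\Gamma'^2-4\Gamma']R$, we can next choose $H$, independently of $\epsilon$, so that

$$\Psi_*\ge\tfrac12H(2\Gamma)^{-\nu}R,\qquad \dot h\ge\nu H(T+1)^{-\nu-1}>\max\big(6/\delta,\ 2K_0+5\kappa K_0^2\big).\tag{9}$$

On the bottom layer $t\le-(T-1)R$ we then have $\psi<\Psi_*$.

On the top layer $0\le t\le\sqrt R$ we have $\epsilon R/2\le\tau\le\epsilon R$. Hence $h\le H'R$, where $H'=H(\epsilon/2)^{-\nu}$. Because $\nu<1$, we can choose $\epsilon$ so small that $\psi\le0$ on this layer for $|\mathbf x|\ge R/2$. For $|\mathbf x|\le R/2$, take $\Lambda\ge2H'$ and apply (3) with $\mu=4H'$. This gives $D\ge H'R$ for large $R$. Thus $\psi\le D$ on the whole top layer, and $\Psi\le0$ there. We conclude that

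$$-(T-1)R<t_*<0 .$$

From now on $C'$ may depend on the constants just chosen, but not on $R$ or $A$. For $|\mathbf x|\ge C'R$ we have $\psi\le-|\mathbf x|^2/(C'R)$. In particular $|\mathbf x_*|\le C'R$.

Apply (8) on $[-TR,0]$ to $W=e^{\psi-\Psi_*}A$. The definition of $\Psi_*$ gives $\psi-\Psi_*\le\frac32\Phi(D)\le3D$. Because the nonlinearity is cubic, it follows that

$$e^{\psi-\Psi_*}|F|\le C.$$

At $t=0$ we have $|W|\le C$, since $\psi\le D$. At $t=-TR$ we have $e^{\psi-\Psi_*}\le1$, and $A$ and $\nabla A$ are bounded. All the integrands have Gaussian tails beyond $|\mathbf x|=C'R$. Hence (8) gives $\iint|W|^2\le C'R^4$.

The gradient of $\psi$ is bounded by $C'$ near $X_*$, so (4) with $\eta=1$ gives $|W(X_*)|\le C'R^2$. But $|W(X_*)|\ge e^{D_*/2}$, where $D_*=D(X_*)$. Therefore $D_*\le C'\log R$.

For large $R$, the ball $|X-X_*|\le D_*^7$ thus lies in the slab. The second derivatives of $\psi$ on it are at most $C'/R$. The inequality $\Psi\le\Psi_*$ now implies (6), centered at $X_*$, with $p=\frac23(\nabla\psi,\dot\psi)(X_*)$. The Lemma gives $|(\nabla\psi,\dot\psi)|\le\frac32K_0$ at $X_*$. There we obtain

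$$\dot h=\dot\psi+2\kappa|\nabla\psi|^2\le2K_0+5\kappa K_0^2,$$

which contradicts (9). This proves Result 1.

### 4.1 Analyticity Inside a Hole

Inside a hole, the radius of analyticity is proportional to the size of the hole. Precisely, there is a constant $C_1\ge1$ with the following property. If $R\ge1$ and $|A|\le e^{-3R}$ for $|X|\le R$, then $A(\cdot,0)$ extends holomorphically to the polydisc of radius $R/(4C_1)$, and is bounded there by 2.

Put $d(X)=R-|\mathbf x|-|t|$. On the cone $d>0$, $t\le0$, define

$$a_m=\frac1{m!}\sup d^m\max_{|\mathbf k|=m}|\partial_{\mathbf x}^{\mathbf k}A|.$$

Apply (4) to $\partial^{\mathbf k}_{\mathbf x}A$ with $\eta=d/(2(m+R+1))$. On this cylinder $d^{-m}$ exceeds its value at $X$ by at most a factor $e$. Leibniz's rule then gives

$$a_{m+1}\le C\Big(1+\frac R{m+1}\Big)a_m+\frac{CR^2}{(m+1)^2}\sum_{i+j+l=m}a_ia_ja_l.$$

Let $w_m=\prod_{k=1}^m\max(1,R/k)\le e^R$. The sum above has at most $(m+1)^2$ terms, and $R^2e^{-3R}\le1$. Induction therefore gives $a_m\le e^{-3R}w_mC_1^m\le C_1^m$, with $C_1=3C$. Summing the Taylor series at the origin proves the claim.

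## 5 Generic Scale Invariance

Generic scale invariance describes $\rho$ at long wavelengths by a linear diffusion equation with conserving Gaussian noise [2]. The resulting structure factor is homogeneous of degree zero:

$$S_0(\mathbf k)=\frac{n_1k_1^2+n_2k_2^2}{d_1k_1^2+d_2k_2^2}.\tag{10}$$

Away from the origin, its Fourier transform is a multiple of $f(\theta)/|\mathbf x|^2$, with

$$f(\theta)=\frac{d_2\cos^2\theta-d_1\sin^2\theta}{(d_2\cos^2\theta+d_1\sin^2\theta)^2}=\frac{d}{d\theta}\,\frac{\sin\theta\cos\theta}{d_2\cos^2\theta+d_1\sin^2\theta}.$$

The first expression appears in [3], where its average is said to be nonzero. The second shows that the average always vanishes. In fact (10) is bounded, so by Plancherel's theorem it *satisfies* the constraint $\langle\delta\rho_L^2\rangle\le a^2L^2$ used in [3].

Something stronger than a perimeter bound is therefore needed. For a real test function $g$, write $g_L(\mathbf x)=g(\mathbf x/L)$ and $\rho(g)=\int g\rho$. The theory predicts that $\rho(g_L)/L$ tends to a Gaussian variable of variance $\int|\hat g|^2S_0\,d\mathbf k>0$. We will show that it tends to zero.

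## 6 Topological Constraints

Fix $\Gamma=1200C_1$ and the corresponding $\Lambda$ from Result 1. For $A\not\equiv0$, at a given time, define the *hole radius*

$$r(\mathbf x)=\min\Big\{r\ge1:\ \max_{B(\mathbf x,r)}|A|\ge e^{-\Lambda r}\Big\}.$$

It is finite by (ii), and inclusion of discs shows that $|r(\mathbf x)-r(\mathbf y)|\le|\mathbf x-\mathbf y|$. It equals 1 wherever $|A|\ge e^{-\Lambda}$.

**Result 2.** *For every nonzero $A\in\mathcal A$, at every time, and for every $L\ge r(\mathbf 0)$,*

$$\int_{B(L)}|\mathbf v|\,d\mathbf x\le CL^2,\qquad \frac1L\int_L^{2L}\delta\rho_{L'}\,dL'\le CL .\tag{11}$$

By the coarea formula, $\int|\mathbf v|$ is the length of the arms $\{\operatorname{Re}(e^{-i\theta}A)=0,\ A\neq0\}$, integrated over $0\le\theta<\pi$. So (11) is an averaged form of the fixed arm width assumed in [3]. Plane waves show that the order $L^2$ cannot be improved.

We count zeros in the manner of Donnelly and Fefferman [15]. Let $u$ be holomorphic with $|u|\le m$ on $|z|\le4a$, and put $\mathcal N=1+\log(m/|u(0)|)$. Then

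$$\int_{-a}^a\Big|\operatorname{Im}\frac{u'}u\Big|\,ds\le C\mathcal N,\qquad \int_{-a}^a\log^2\frac m{|u|}\,ds\le Ca\,\mathcal N^2.\tag{12}$$

Indeed, Jensen's formula allows at most $C\mathcal N$ zeros in $|z|<3a$. Divide them out by Blaschke factors for that disc. Along $[-a,a]$, each factor has bounded phase variation, and its log-modulus has bounded mean square. For the quotient $\tilde u$, the function $\log(m/|\tilde u|)$ is harmonic, nonnegative, and at most $\mathcal N$ at the origin. Harnack's inequality bounds it by $C\mathcal N$, and its gradient by $C\mathcal N/a$, on $[-a,a]$. This proves (12).

Suppose now that $r=r(\mathbf x)>1$. The maximum of $|A|$ on $B(\mathbf x,r)$ then equals $e^{-\Lambda r}$, and is attained at some point $\mathbf y$. By Result 1 and Section 4.1, $A$ is holomorphic and bounded by 2 on the polydisc of radius $100r$ about $\mathbf x$.

Take $a=10r$. Apply the first bound in (12) to each horizontal line, centered where it meets the vertical line through $\mathbf y$. Then apply the second bound to that vertical line, for which $\mathcal N\le Cr$. On the square of half-side $9r$ about $\mathbf x$ we obtain

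$$\int\Big(\int|v_1|\,dx_1\Big)^2dx_2\le Cr^3,\tag{13}$$

and likewise with the indices exchanged.

The bound (13) also holds when $r=1$. In that case the compactness and uniqueness in (ii) give $\max|A|\ge1/C$ on each disc of radius $\sigma/200$ that meets the square. We repeat the argument at that scale and sum finitely many terms.

By the Cauchy–Schwarz inequality, (13) implies

$$\int_{B(\mathbf x,5r(\mathbf x))}|\mathbf v|\le Cr(\mathbf x)^2 .\tag{14}$$

If $L\ge r(\mathbf 0)$, then $r\le2L$ on $B(L)$. Vitali's lemma gives disjoint discs $B(\mathbf x_k,r(\mathbf x_k))\subset B(3L)$ whose fivefold enlargements cover $B(L)$. Summing (14) over them proves the first bound in (11). The second follows from the first in polar coordinates.

We next pass to averages, where the perimeter bound improves.

**Result 3.** *In every homogeneous state, $\langle|\mathbf v|\rangle\le C$ and $\langle\delta\rho_L\rangle\le CL$ for all $L$. Moreover, for every test function $g$,*

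$$\lim_{L\to\infty}\frac{\langle\delta\rho_L\rangle}L=0,\qquad \lim_{L\to\infty}\frac{\langle|\rho(g_L)|\rangle}L=0 .\tag{15}$$

Let $Y\ge0$ be a homogeneous field determined by $A$, and put

$$m(\mathbf x,\mathbf y)=Y(\mathbf y)\,r(\mathbf x)^{-2}\,\mathbf 1\{|\mathbf x-\mathbf y|\le r(\mathbf x)\}.$$

If $|\mathbf x-\mathbf y|\le r(\mathbf y)/2$, then $r(\mathbf y)/2\le r(\mathbf x)\le3r(\mathbf y)/2$. Hence $\int m(\mathbf x,\mathbf y)\,d\mathbf x\ge\pi Y(\mathbf y)/9$. Homogeneity gives $\langle\int m(\mathbf x,\mathbf 0)\,d\mathbf x\rangle=\langle\int m(\mathbf 0,\mathbf y)\,d\mathbf y\rangle$, and so

$$\langle Y\rangle\le\frac9\pi\Big\langle r(\mathbf 0)^{-2}\int_{B(r(\mathbf 0))}Y\Big\rangle.\tag{16}$$

With $Y=|\mathbf v|$, (14) gives $\langle|\mathbf v|\rangle\le C$. Then $\langle\delta\rho_L\rangle\le L\langle|\mathbf v|\rangle\le CL$.

To prove (15), truncate $\mathbf v$ to $\mathbf u=\mathbf v/\max(1,|\mathbf v|/N)$. This changes $\langle\delta\rho_L\rangle/L$ by at most $\langle|\mathbf v-\mathbf u|\rangle$, which tends to zero as $N\to\infty$. The field $\mathbf u$ is bounded and almost surely continuous at the origin, so it has a finite spectral measure. If $S_{\mathbf u}$ is the trace of that measure, then

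$$\Big\langle\Big|\frac1{2\pi L}\oint_{|\mathbf x|=L}\mathbf u\cdot d\mathbf l\Big|^2\Big\rangle\le\int J_1(L|\mathbf k|)^2\,S_{\mathbf u}(d\mathbf k).$$

The Bessel function $J_1$ is bounded and vanishes at both zero and infinity. The right side therefore tends to zero by dominated convergence. For $\rho(g_L)$ the argument is the same, with $L|\mathbf k|\,|\hat g(L\mathbf k)|$ in place of $J_1(L|\mathbf k|)$.

Thus the prediction of Section 5 fails in every homogeneous state, with no assumption of ergodicity, mixing or Gaussian statistics.

### 6.1 Bounding the Correlation Function

Second moments are sensitive to rare, large holes, so here we make one assumption about the amplitude at a single point.

**Result 4.** *Suppose that a homogeneous state has $\langle|\log|A||\rangle<\infty$. Then $G_\rho(\mathbf x)=\langle\rho(\mathbf x)\rho(\mathbf 0)\rangle$ exists as a tempered distribution. Its spectral measure $S$ has no atom at the origin, and*

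$$\int_{|\mathbf k|\le1}\frac{S(d\mathbf k)}{|\mathbf k|^2}\le C\big(1+\langle|\log|A||\rangle\big).\tag{17}$$

*Suppose also that, for large $|\mathbf x|$ and uniformly in $\theta$,*

$$G_\rho(\mathbf x)=\frac{f(\theta)+o(1)}{|\mathbf x|^\alpha(\log|\mathbf x|)^\beta},$$

*with $f$ continuous and not identically zero. Then either $\alpha>2$, or $\alpha=2$ and $\beta>1$. In the latter case, $\int f\,d\theta\ne0$ forces $\beta>2$.*

For comparison, the constraint in [3] says nothing when $\int f\,d\theta=0$, and allows every $\beta>1$ otherwise. The assumption on $\log|A|$ holds whenever $\operatorname{Prob}(|A|<s)\le\text{const}\cdot s^\epsilon$ for some $\epsilon>0$. The distribution of $|A|$ measured in [3] is consistent with it.

Let $U(\mathbf x)$ be the integral of $|\mathbf v|$ over $\mathbf x+[0,1]^2$. By Cauchy–Schwarz in one variable and Fubini's theorem in the other, (13) gives $\int_{B(\mathbf x,r)}U^2\le Cr^3$ for $r=r(\mathbf x)$. Also, $r(\mathbf x)>1$ implies $|A(\mathbf x)|\le e^{-\Lambda r(\mathbf x)}$. Hence (16) yields

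$$\langle U^2\rangle\le C\langle r\rangle\le C\big(1+\langle|\log|A||\rangle\big).$$

So every $\rho(g)$ has a finite second moment, and the Bochner–Schwartz theorem gives a tempered measure $S$ with $\langle\rho(g)^2\rangle=\int|\hat g|^2dS$.

The passage to (17) is the familiar one [7]. Fix $g$ with $|\hat g|\ge\frac12$ on $|\mathbf k|\le1$. The field $\mathbf u=g*\mathbf v$ has $\langle|\mathbf u|^2\rangle\le C\langle U^2\rangle$, and its curl is $2\pi\,g*\rho$. Therefore $|\hat g|^2S\le C|\mathbf k|^2S_{\mathbf u}$, which proves (17) and excludes an atom at the origin.

For any test function $g$, put $V_g(L)=L^{-2}\langle\rho(g_L)^2\rangle=L^2\int|\hat g(L\mathbf k)|^2dS$. Since $\hat g$ decays rapidly, (17) gives

$$V_g(L)\to0,\qquad \int_1^\infty V_g(L)\,\frac{dL}L<\infty .\tag{18}$$

Choose $g,g'\ge0$ with small supports, one near the origin and one near a unit vector in whose direction $f\ne0$. For large $L$, the Cauchy–Schwarz inequality gives

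$$\text{const}\cdot L^{2-\alpha}(\log L)^{-\beta}\le L^{-2}\big|\langle\rho(g_L)\rho(g'_L)\rangle\big|\le V_g(L)+V_{g'}(L).$$

By (18), either $\alpha>2$, or $\alpha=2$ and $\beta>1$.

In the second case, write $G_\rho=G_0+G_1$, where $G_0$ has compact support and $G_1$ is the integrable tail. Take $\int g^2=1$, and let $\chi$ be the autocorrelation of $g$, so that $\chi(\mathbf x)=1+O(|\mathbf x|^2)$. Then

$$V_g(L)=\int G_\rho\,\chi_L=\int G_\rho-\int G_1(1-\chi_L)+O(L^{-2}).$$

Since $V_g\to0$, we obtain the screening sum rule $\int G_\rho=0$. Replacing $1-\chi_L$ by the indicator of $|\mathbf x|>L$ costs $O((\log L)^{-\beta})$. Therefore

$$V_g(L)=-\Big(\int f\,d\theta+o(1)\Big)\frac{(\log L)^{1-\beta}}{\beta-1}.$$

If $\int f\,d\theta\ne0$, (18) requires $\beta>2$. This completes the proof of Result 4.

## 7 Conclusions

We have derived the topological constraint on defects from the equation of motion, with a constant independent of the solution and of the size of the system. The constraint holds on average over radii or over a state, and we do not claim it for each individual circle. In any homogeneous state it improves from $O(L)$ to $o(L)$. This improvement is what rules out generic scale invariance for the charge.

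Results 1–3 need no statistical assumption beyond homogeneity. Result 4 assumes that $\log|A|$ has a finite mean, and we have not proved this for defect turbulence. The results also give no rate in (15), so they leave open whether the actual correlations decay exponentially or as a higher power.
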